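# A short proof of the ubiquity of conservative translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeřábek proved that every countable finitary deductive system has a most general conservative translation into classical propositional logic, and a conservative translation into each of a large class of substructural logics. We give short proofs of both theorems at full strength. The first translation is a single closed formula, verified without induction. The second theorem follows from truth tables and two rules, weakening and modus ponens. As an application of the method, we show that BCI is universal, which Jeřábek left open.

## 1. Introduction

A *deductive system* $L=(F,\vdash)$ is a set of formulas with a Tarski consequence relation (reflexive, monotone and closed under cut). It is *finitary* if $\Gamma\vdash\alpha$ implies $\Gamma'\vdash\alpha$ for some finite $\Gamma'\subseteq\Gamma$. A *theory* is a subset of $F$ closed under $\vdash$. Two sets of formulas are *interderivable* if each derives every member of the other. We write $\models$ for consequence and satisfaction in classical propositional logic, $\mathbf{CPC}$.

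A map $f$ from the formulas of one system to those of another is a *translation* if $\Gamma\vdash\alpha$ implies $f(\Gamma)\vdash f(\alpha)$. It is *conservative* if the converse also holds [2]. A translation $f:L\to\mathbf{CPC}$ is *most general* if, for every translation $g:L\to\mathbf{CPC}$, there is a substitution $\sigma$ such that $g(\alpha)$ is equivalent to $\sigma(f(\alpha))$ for all $\alpha$. A system is *universal* if every countable finitary system translates conservatively into it. In statements about computability, $F$ is recursively enumerable and inputs are taken from $F$.

The main results of Jeřábek [5] are the following. The full Lambek calculus $\mathbf{FL}$ and its extensions are recalled in Section 3.2.

**Theorem A** ([5, Theorem 2.4]). *Every countable finitary deductive system $L=(F,\vdash)$ has a conservative most general translation $f$ into $\mathbf{CPC}$. The map $f$ is Turing equivalent to consequence from finite sets in $L$. In particular, it is computable if $L$ is decidable.*

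**Theorem B** ([5, Theorem 3.10]). *A deductive system is universal whenever it conservatively extends a deductive system $L_0$ such that*

1. $\mathbf{FL}|_{\to,\leftarrow,\wedge}\subseteq L_0\subseteq\mathbf{CPC}|_{\to,\leftarrow,\wedge}$, *or*
2. $\mathbf{FL_e}|_{\to,\wedge}\subseteq L_0\subseteq\mathbf{CPC}|_{\to,\wedge}$, *or*
3. $\mathbf{BCK}=\mathbf{FL_{ew}}|_{\to}\subseteq L_0\subseteq\mathbf{CPC}|_{\to}$.

### Previous proofs

The simplest published proofs I know are the original ones. For Theorem A, Jeřábek passes to multiple-conclusion systems and defines the translation of each formula recursively from the translations of all earlier formulas. Three inductions then establish preservation of consequence, conservativity and most generality. This recursion can be read as the standard retraction of Cantor space onto a nonempty closed subset [6, Proposition 2.8]. That reading is shorter (see Section 4.1), but it keeps the recursive construction and its invariant.

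For Theorem B, Jeřábek rebuilds the recursion twice. The version for $\mathbf{FL}$ ranges over ordered sequences of premises, uses both implications, and needs a three-part auxiliary claim about residuated lattices. The version for $\mathbf{BCK}$ counts uses of premises, with multiplicities $r_{n+1}=1+n2^nr_n$.

### What is new

- **Theorem A** is proved in Section 2 from a non-recursive formula. All the logical properties of the translation follow from one equivalence, proved by looking at the largest premise. There is no induction and no detour through multiple conclusions.
- **Theorem B** is proved in Section 3 by one construction for all three cases, independent of the source system. Jeřábek turns each valid inference into a provable nested implication, which forces him to track the order and multiplicity of premises. We work directly with derivability, where premises form a set, so this bookkeeping disappears. The proof never uses $\leftarrow$, so case 2 holds with $\mathbf{FL}$ in place of $\mathbf{FL_e}$.
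- The method also answers the question left open in [5, Section 4].

**Theorem C.** *The logic $\mathbf{BCI}=\mathbf{FL_e}|_\to$ is universal.*

Sections 2 and 3 contain the entire proof of Theorems A and B. The only outside result they use is compactness of $\mathbf{CPC}$. Section 4 treats two variants stated in [5], and Section 5 proves Theorem C.

Some ingredients are borrowed. The substitution witnessing most generality, the spare variable used as falsum, and the use of double negation to hide products all occur in [5]. So does a translation by conjunctive normal forms, for Kleene's logic [5, Example 3.3]. The guarded variables of Section 2 resemble substitutions used in unification theory [4]. The connective $\supset$ of Section 3 is a variant of enthymematic implication [1].

## 2. Proof of Theorem A

Order $F$ by an enumeration without repetitions, so that each set $F_\alpha=\{\beta:\beta\le\alpha\}$ is finite. Take distinct propositional variables $p_\alpha$ for $\alpha\in F$. Let $H_\alpha$ say that the variables obey all rules of $L$ that lie within $F_\alpha$:

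$$
H_\alpha=\bigwedge_{\substack{\Gamma\cup\{\beta\}\subseteq F_\alpha\\ \Gamma\vdash\beta}}\Bigl(\bigl(\bigwedge_{\gamma\in\Gamma}p_\gamma\bigr)\to p_\beta\Bigr).
$$

Define

$$
f(\alpha)=\bigvee_{\substack{\Gamma\subseteq F_\alpha\\ \Gamma\vdash\alpha}}\ \bigwedge_{\gamma\in\Gamma}(p_\gamma\wedge H_\gamma).
$$

For a Boolean valuation $v$, put $A_v=\{\gamma\in F: v\models p_\gamma\wedge H_\gamma\}$. We claim that

$$
v\models f(\alpha)\iff A_v\vdash\alpha. \tag{1}
$$

The forward direction is immediate. Conversely, take a finite $\Gamma\subseteq A_v$ with $\Gamma\vdash\alpha$. If $\Gamma\subseteq F_\alpha$, it gives a true disjunct of $f(\alpha)$. Otherwise its largest element $\mu$ exceeds $\alpha$. The formula $H_\mu$ is true under $v$, and its conjuncts include $(\bigwedge_{\gamma\in\Gamma}p_\gamma)\to p_\alpha$ and all conjuncts of $H_\alpha$. Hence $v\models p_\alpha\wedge H_\alpha$, which is the disjunct of $f(\alpha)$ given by $\{\alpha\}$. This proves (1).

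If $T=\{\alpha:v\models p_\alpha\}$ is a theory, then every $H_\alpha$ is true under $v$, so $A_v=T$. In that case (1) reads

$$
v\models f(\alpha)\iff\alpha\in T. \tag{2}
$$

*Translation.* Suppose $\Gamma\vdash\alpha$ and $v\models f(\Gamma)$. By (1), $A_v$ derives every member of $\Gamma$. So $A_v\vdash\alpha$, and $v\models f(\alpha)$.

*Conservativity.* Suppose $\Gamma\nvdash\alpha$. Let $v$ make $p_\beta$ true exactly when $\Gamma\vdash\beta$. By (2), $v$ satisfies $f(\Gamma)$ but not $f(\alpha)$.

*Most generality.* Given a translation $g:L\to\mathbf{CPC}$, put $\sigma(p_\alpha)=g(\alpha)$. For every valuation $v$, the set $\{\alpha:v\models g(\alpha)\}$ is a theory, because $g$ is a translation. Applying (2) to the valuation $v\circ\sigma$ shows that $v\models\sigma(f(\alpha))$ if and only if $v\models g(\alpha)$.

*Turing equivalence.* Use a computable enumeration of $F$. The definition then computes $f(\alpha)$ from finitely many queries to $\vdash$. Conversely, for finite $\Gamma$, we decide $\Gamma\vdash\alpha$ by testing $f(\Gamma)\models f(\alpha)$ with a truth table. ∎

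## 3. Proof of Theorem B

### 3.1 Truth tables

Let the variables of $\mathbf{CPC}$ be $p_0,p_1,\dots$, and identify valuations with infinite binary sequences. For a finite binary string $s$, write $s\prec v$ if $s$ is an initial segment of $v$. In the following lemma, $c_s$ plays the role of the clause that excludes row $s$ of a truth table.

**Lemma.** *A deductive system is universal if it has formulas $c_s$, indexed by the finite binary strings, with these properties.*

- **(T1)** *Each $c_s$ is interderivable with $\{c_{s0},c_{s1}\}$.*
- **(T2)** *Each finite, possibly empty, set of the $c_s$ is interderivable with a single formula.*
- **(T3)** *For each valuation $v$ there is a theory $T_v$ such that $c_s\notin T_v$ if and only if $s\prec v$.*

*Proof.* Conservative translations compose, so by Theorem A it suffices to translate $\mathbf{CPC}$ conservatively. If the variables of $\varphi$ are among $p_0,\dots,p_{n-1}$, put

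$$
C_n(\varphi)=\{c_s: s\in\{0,1\}^n,\ s\text{ falsifies }\varphi\}.
$$

By (T1), $C_n(\varphi)$ and $C_{n+1}(\varphi)$ are interderivable. By (T2), there is therefore one formula $h(\varphi)$ interderivable with all of these sets.

Suppose $\Gamma\models\varphi$. By compactness we may assume that $\Gamma$ is finite. For large $n$, each row falsifying $\varphi$ falsifies a member of $\Gamma$, so $C_n(\varphi)\subseteq\bigcup_{\gamma\in\Gamma}C_n(\gamma)$. Hence $h(\Gamma)\vdash h(\varphi)$.

For the converse, (T3) gives, for every $\psi$ and all large $n$,

$$
h(\psi)\in T_v\iff C_n(\psi)\subseteq T_v\iff v\models\psi.
$$

So if $v$ satisfies $\Gamma$ but not $\varphi$, the theory $T_v$ contains $h(\Gamma)$ but not $h(\varphi)$. ∎

### 3.2 The clauses

We recall the definitions [3, 5]. A *residuated lattice* is a lattice with a monoid operation and two implications such that

$$
ab\le c\iff b\le a\to c\iff a\le c\leftarrow b.
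$$

In $\mathbf{FL}$, $\Gamma\vdash\varphi$ means that every valuation in a residuated lattice that gives all members of $\Gamma$ values $\ge1$ also gives $\varphi$ a value $\ge1$. For $\mathbf{FL_e}$ the monoid must be commutative. For $\mathbf{FL_{ew}}$, in addition, $1$ must be the greatest element. (The constant $0$ plays no role here.) Note that $1\le a\to b$ if and only if $a\le b$, that $1\to b=b$, and that $\to$ is antitone in its first argument.

It suffices to apply the Lemma to $L_0$. Put

$$
a\supset b=\begin{cases}(a\wedge(b\to b))\to b&\text{in cases 1 and 2},\\ a\to b&\text{in case 3}.\end{cases}
$$

Classically, $\supset$ is implication. In $L_0$ it satisfies weakening and modus ponens:

$$
b\vdash a\supset b,\qquad\qquad a,\ a\supset b\vdash b. \tag{3}
$$

In $\mathbf{BCK}$ this is immediate. In $\mathbf{FL}$, if $1\le b$, then $a\wedge(b\to b)\le b\to b\le 1\to b=b$, which gives the first rule. If $1\le a$ and $1\le a\supset b$, then $1\le a\wedge(b\to b)\le b$, which gives the second.

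Take distinct variables $q,p_0,p_1,\dots$. For $s$ of length $n$, define

$$
c_{\varnothing}=q,\qquad c_{s1}=p_n\supset c_s,\qquad c_{s0}=c_{s1}\supset c_s. \tag{4}
$$

**(T1).** By the first rule in (3), $c_s$ derives both $c_{s1}$ and $c_{s0}$. By the second, these two derive $c_s$.

**(T2).** In cases 1 and 2, take the conjunction, or $q\to q$ for the empty set.

In case 3, write ${\sim}x=x\to q$. In a commutative residuated lattice, $\sim$ is antitone and $x\le{\sim}{\sim}x$. Hence ${\sim}{\sim}$ is monotone and fixes every element of the form ${\sim}x$. The value of each $c_s$ has this form, since $q={\sim}1$ and $a\to{\sim}x={\sim}(ax)$. Given $a_1,\dots,a_k$ among the $c_s$, the formula

$$
D=\bigl(a_1\to(a_2\to\cdots(a_k\to q)\cdots)\bigr)\to q
$$

has value ${\sim}{\sim}(a_1\cdots a_k)$. Since $1$ is the greatest element, $a_1\cdots a_k\le a_i$. Therefore

$$
a_1\cdots a_k\le D\le{\sim}{\sim}a_i=a_i\qquad\text{for each }i,
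$$

and $D$ is interderivable with $\{a_1,\dots,a_k\}$. For $k=0$, $D$ is the theorem $q\to q$.

**(T3).** Extend $v$ by making $q$ false, and let $T_v$ be the set of classically true formulas of $L_0$. It is a theory because $L_0$ is contained in classical logic. Classically, $c_{s1}\equiv\neg p_n\vee c_s$ and $c_{s0}\equiv p_n\vee c_s$. So $c_s$ is false exactly when $s\prec v$. ∎

The map $h$ obtained here is computable, and $h(\varphi)$ with $q$ false is classically equivalent to $\varphi$. Thus the translation $h\circ f:L\to L_0$ is also Turing equivalent to consequence from finite sets in $L$.

## 4. Two variants

### 4.1 Multiple conclusions

Jeřábek derives Theorem A from its multiple-conclusion analogue [5, Theorem 2.6]. We did not need that analogue, but include it for completeness. The argument is the retraction reading of his construction, and no novelty is claimed for it.

Let $\vdash$ be a reflexive, monotone, finitary relation between subsets of a countable set $F$, with $\varnothing\nvdash\varnothing$. Assume cut: for every $\Xi\subseteq F$, if $\Gamma,\Pi\vdash\Lambda,\Delta$ whenever $\Pi\cup\Lambda=\Xi$, then $\Gamma\vdash\Delta$. Classically, $\Gamma\models\Delta$ means that no valuation makes all of $\Gamma$ true and all of $\Delta$ false.

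Call $T\subseteq F$ a *model* if $T\nvdash F\setminus T$. By monotonicity and cut, $\Gamma\nvdash\Delta$ if and only if some model includes $\Gamma$ and is disjoint from $\Delta$.

Given a valuation $v$, start with $A=B=\varnothing$ and go through $F$ in order. Put $\alpha$ into $A$ if $v\models p_\alpha$, and into $B$ otherwise. If this would make $A\vdash B$, put $\alpha$ on the other side instead. Cut ensures that $A\nvdash B$ at every stage. By finitarity, the final set $A$ is a model $M_v$.

Whether $\alpha\in M_v$ depends only on the values $v(p_\beta)$ for $\beta\le\alpha$. Let $f(\alpha)$ be a formula with this truth table. If $T=\{\alpha:v\models p_\alpha\}$ is already a model, no correction is ever made, so (2) holds. Thus the sets $\{\alpha:v\models f(\alpha)\}$ are exactly the models, and $f$ is a conservative translation. Most generality and Turing equivalence follow as in Section 2, with "model" in place of "theory".

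### 4.2 Extensions that are not classically sound

It is stated without proof in [5, Remark 3.11] that, in cases 1 and 2 of Theorem B, the upper bound $\mathbf{CPC}$ may be replaced by any consistent substitution-invariant extension $K$ of the lower bound. Only (T3) needs a new argument.

Given $v$, define a substitution $\sigma$ recursively, with $\sigma(q)=q$. Let $s\prec v$ have length $n$, and put $c=\sigma(c_s)$. Set $\sigma(p_n)=c$ if $v(p_n)=0$, and $\sigma(p_n)=q\to q$ otherwise. The clause at the child of $s$ that leaves $v$ becomes $c\supset c$ or $((q\to q)\supset c)\supset c$, respectively. Both are theorems of $\mathbf{FL}$, the latter because $(q\to q)\supset c\le 1\to c=c$.

By (T1), in $K$ the formula $\sigma(c_s)$ is interderivable with $q$ when $s\prec v$, and is a theorem otherwise. Since $K$ is consistent, $q$ is not a theorem. So we may take for $T_v$ the set of formulas $\varphi$ of $L_0$ with $\vdash_K\sigma(\varphi)$.

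## 5. BCI is universal

The first rule in (3) fails for $\to$ in $\mathbf{BCI}$. We construct one formula $w$ that restores it on a sufficiently large set of formulas, and then apply the Lemma.

### Step 1: weakening from one hypothesis

All inequalities in Steps 1 and 2 hold under every valuation in every commutative residuated lattice, unless a hypothesis is stated. Any element $X=x\to x$ satisfies $1\le X$ and $XX\le X$. Take variables $p,q,r$, put $P=p\to p$, $Q=q\to q$, $R=r\to r$, and define

$$
z=R\to(P\to Q),\qquad y=P\to R,\qquad u=z\to z,\qquad w=(y\to(z\to u))\to u.
$$

We have $z\le Q$ and $y\le R$. From $QQ\le Q$ and $RR\le R$ we get $Qz\le z$ and $Rz\le z$, that is, $Q,R\le u$. Thus $y,z\le u$. Since $uu\le u$, each of $1$, $z\to u$ and $y\to u$ lies below $y\to(z\to u)$. Multiplying by $w$ gives

$$
w\le u,\qquad w(z\to u)\le u,\qquad w(y\to u)\le u. \tag{5}
$$

From now on write ${\sim}x=x\to z$. Let $S$ be the set of formulas generated from $z$ and ${\sim}y$ by $\to$. As in Section 3.2, each $a\in S\cup\{w\}$ has a value of the form ${\sim}x$. Hence ${\sim}{\sim}a=a$, and also $ua\le a$ because $uz\le z$.

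We claim that for every $a\in S$ and all sufficiently large $N$, depending only on $a$,

$$
w^Nz\le a\qquad\text{and}\qquad w^Na\le u. \tag{6}
$$

Since $wz\le z$ and $wu\le u$, it suffices to find one such $N$. For $a=z$ take $N=0$. For $a={\sim}y$ take $N=1$, using $z\le{\sim}y\le y\to u$ and (5). If $N$ works for $a$ and $b$, then

$$
w^{2N}za\le bu\le b,\qquad w^{2N}z(a\to b)\le w^Na(a\to b)\le w^Nb\le u.
$$

So $w^{2N}z\le a\to b$ and $w^{2N}(a\to b)\le z\to u$. By (5), $2N+1$ works for $a\to b$. This proves (6).

If $a,b\in S$ and $1\le w$, $1\le b$, then $a\le w^Na\le u\le ub\le b$. Therefore

$$
w,\ b\vdash a\to b\qquad(a,b\in S). \tag{7}
$$

### Step 2: conditions (T1) and (T2)

Let $a_1,\dots,a_k\in S$, let $N$ satisfy (6) for all of them, and put $\pi=w\prod_i(w^Na_i)$. As in Section 3.2, ${\sim}{\sim}\pi$ is the value of a purely implicational formula $D$. Since $w\le u$ and $w^Na_i\le u$, we have $\pi\le w$ and $\pi\le a_i$ for every $i$. Applying ${\sim}{\sim}$ gives $D\le w$ and $D\le a_i$. Also $\pi\le D$. Hence $D$ is interderivable with $\{w,a_1,\dots,a_k\}$.

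Let $b_0,b_1,\dots\in S$ be formulas to be chosen in Step 3. Following (4), define for $s$ of length $n$

$$
e_\varnothing=z,\qquad e_{s1}=b_n\to e_s,\qquad e_{s0}=e_{s1}\to e_s.
$$

These formulas lie in $S$. Choose $c_s$ interderivable with $\{w,e_s\}$. Then (T1) follows from (7) and modus ponens. Condition (T2) follows from the preceding paragraph, with the theorem $u$ representing the empty set.

### Step 3: condition (T3)

The subsets of the additive monoid $M=[0,\infty)$ form a commutative residuated lattice, with

$$
XY=X+Y,\qquad 1=\{0\},\qquad X\to Y=\{m\in M:m+X\subseteq Y\}.
$$

Under any valuation in it, the implicational formulas whose values contain $0$ form a $\mathbf{BCI}$-theory. For $t\in[0,1]$ write $\langle t\rangle=[1-t,\infty)$. Then

$$
\langle t\rangle\to\langle t'\rangle=\langle\min(1,\,1-t+t')\rangle,
$$

which is Łukasiewicz implication.

Given $t\in[0,1]$, assign

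$$
p=M,\qquad q=\{0\}\cup[1,\infty),\qquad r=\{0\}\cup[t,\infty).
$$

These sets are submonoids, so $P=p$, $Q=q$ and $R=r$. It follows that

$$
z=\langle0\rangle,\qquad y=\langle1-t\rangle,\qquad{\sim}y=\langle t\rangle,\qquad u=w=\langle1\rangle.
$$

Thus members of $S$ are evaluated as Łukasiewicz terms in $t$. Consider the terms

$$
\delta(x)={\sim}x\to x,\qquad\chi(x)=\delta(x)\to{\sim}\delta(x),\qquad\tau(x)=\delta(\delta(x))\to{\sim}\delta({\sim}x).
$$

They define continuous maps of $[0,1]$ into itself, with $\delta(x)=\min(1,2x)$. Direct calculation gives:

| interval | $\chi(x)$ | $\tau(x)$ |
|---|---|---|
| $I_1=[0,1/4]$ | $1$ | $1-4x$ |
| $I_0=[1/2,1]$ | $0$ | $2x-1$ |

Choose $b_n=\chi(\tau^n({\sim}y))\in S$, where $\tau^n$ is the $n$th iterate.

Fix a Boolean valuation $v$. Since $\tau$ maps each of $I_0,I_1$ onto $[0,1]$, the closed sets

$$
\{t\in[0,1]:\tau^n(t)\in I_{v(p_n)}\text{ for all }n<m\},\qquad m=0,1,2,\dots,
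$$

are nonempty. They decrease, so some $t$ lies in all of them. For this $t$, each $b_n$ has value $\langle v(p_n)\rangle$. Implication is classical on $\{\langle0\rangle,\langle1\rangle\}$, so $e_s$ has value $\langle0\rangle$ if $s\prec v$, and $\langle1\rangle$ otherwise.

Let $T_v$ be the theory of formulas whose values contain $0$. It contains $w$, so $c_s\notin T_v$ exactly when $s\prec v$. This is (T3), and the Lemma proves Theorem C. ∎
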